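\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\eps}{\varepsilon}

\title{Contact graphs of circular arcs on arbitrary Riemannian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
    We prove that every $(2,2)$-sparse graph embedded in a closed orientable
    surface is the contact graph of a collection of arcs of constant geodesic
    curvature, for every smooth Riemannian metric on the surface. This was
    known for the flat plane and the flat torus. The isotopy class of the graph
    can be prescribed and the curvatures can be made arbitrarily small. The
    theorem extends to all $(2,1)$-sparse graphs whose inessential subgraphs
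    are $(2,2)$-sparse, and we show that neither count can be lowered in this
    statement.
\end{abstract}

\maketitle

\section{Introduction}

Sparsity counts govern which graphs arise from touching curves. A graph is
$(2,l)$-sparse, for $l\le 2$, if each of its subgraphs on $n\geq 1$ vertices has
at most $2n-l$ edges. For $l=3$ the bound is imposed only when $n\ge2$. In a
contact representation the vertices are curves with disjoint interiors, and an
edge records that one curve ends on another. In the plane, arbitrary curves give
the $(2,0)$-sparse planar graphs (Hlin\v{e}n\'y \cite{Hl}) and line segments
give the $(2,3)$-sparse ones (Thomassen, see \cite{Alam,CS}).

Circular arcs lie between these extremes. Alam et al.\ \cite{Alam} represented
all $(2,2)$-sparse plane graphs by circular arcs. Cruickshank, Kitson, Power and
Shakir \cite{CKPS} considered the recognition problem on surfaces of constant
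curvature, where a circular arc means a curve of constant geodesic curvature,
and proved the same result for the flat torus. Their proof reduces a graph to
one of 116 irreducible graphs, found with the help of a computer, and represents
each of these. They conjectured that every surface has finitely many
irreducibles. Even given such a list, however, its members would have to be
represented afresh for each genus and each metric.

We will show that the genus and the metric are both irrelevant. A subgraph of a
surface graph is called inessential if some embedded open disc contains it.

\begin{thm}
    \label{thm_main}
    Let $\Sigma$ be a closed connected orientable surface with a smooth
    Riemannian metric, and let $\eps>0$. Suppose that $G$ is a $(2,1)$-sparse
    $\Sigma$-graph and that every inessential subgraph of $G$ is
    $(2,2)$-sparse. Then $G$ is isotopic to the contact graph of a collection of
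    arcs, each of which has constant geodesic curvature less than $\eps$ in
    absolute value.
\end{thm}

\begin{cor}
    \label{cor_main}
    Every $(2,2)$-sparse graph embedded in a closed orientable surface is a
    contact graph of circular arcs, for every smooth Riemannian metric on that
    surface. \qed
\end{cor}

There is no assumption on the Gaussian curvature. By contrast, the surface
versions of Tutte's barycentric method, such as those of Colin de Verdi\`ere
\cite{CdV} and of Luo, Wu and Zhu \cite{LWZ}, need it to be nonpositive. We
avoid this by placing all of the contacts very near a single point, where the
metric is almost Euclidean. Each arc leaves the vicinity of that point at most
once. The metric then dictates the directions in which the arcs leave and
return, so the main task is a plane problem in which these directions are
prescribed.

\subsection{Summary of main results}

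Section \ref{sec_background} fixes our conventions. The rest of the paper is
arranged as follows.
\begin{itemize}
    \item Lemma \ref{lem_cut} cuts a graph as in Theorem \ref{thm_main} into a
        graph in a disc and a system of essential loops. Lemma \ref{lem_loops}
        draws the loops with circular arcs.
    \item Theorem \ref{thm_reduce} is the central combinatorial step. It reduces
        the graph in the disc, by additions and topological contractions, to one
        that is balanced with respect to the prescribed directions. The
        reduction depends on the directions and is found by a winding number
        argument.
    \item Theorem \ref{thm_straight} represents every balanced graph by line
        segments that leave the disc in exactly the prescribed directions.
    \item Theorem \ref{thm_main} is proved in Section \ref{sec_main}. In Section
        \ref{sec_sharp} we give a converse for hyperbolic surfaces, and show
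        that the theorem fails if either count is lowered or if orientability is
        dropped.
\end{itemize}
We do not characterise the graphs that can be represented by arcs of
unrestricted curvature. The finiteness conjecture of \cite{CKPS} is neither used
nor proved here.

\section{Graphs, surfaces and contacts}
\label{sec_background}

Graphs are finite and may have loops and parallel edges. Subgraphs are nonempty.
A $\Sigma$-graph is a graph embedded, not necessarily cellularly, in the surface
$\Sigma$. Until Section \ref{sec_sharp} we take $\Sigma$ and $\eps$ as in
Theorem \ref{thm_main}, we fix an orientation of $\Sigma$, and we assume that
$\eps\le1$. We use \cite[Chapter 1]{FM} for standard facts about curves and arcs
in surfaces.

A \emph{contact system} is a finite collection of curves whose interiors are
simple and pairwise disjoint, and whose endpoints are all distinct. A
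\emph{contact} is an endpoint that lies in the interior of a curve, possibly its
own. Any other endpoint is \emph{free}. The contact graph has a vertex for each
curve and an edge for each contact. To embed it, shrink to a point a subarc of
each curve that contains its free ends and all the contacts in its interior (see
\cite[Section 8]{CKPS}). The embedding is well defined up to isotopy. The cyclic
order of the edges at a vertex is read by walking along one side of the curve
and back along the other.

All of the contacts that we construct will be transversal. We repeatedly use two
observations. First, if the curves of such a system are perturbed slightly in
the $C^1$ sense, then trimming or extending their ends restores the contact
graph. Second, we can delete an edge by shortening a curve, and delete a vertex
by removing a curve.

\section{Sparsity and tailed graphs}
\label{sec_sparsity}

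Write $\gamma(H)=2|V(H)|-|E(H)|$. A $(2,l)$-sparse graph $H$ is $(2,l)$-tight if
$\gamma(H)=l$. In a $(2,2)$-sparse graph, a $(2,2)$-tight subgraph is connected
and induced.

Let $D$ be an oriented closed disc. A \emph{tailed graph} is a connected graph
$K$ embedded in the interior of $D$, together with pairwise disjoint arcs,
called \emph{tails}, that join distinct vertices of $K$ to $\partial D$ and
otherwise avoid $K$. The tails are not counted as edges. For a subgraph $H$ of
$K$, let $\tau(H)$ be the number of tails at vertices of $H$ and put
\[ \beta(H)=\gamma(H)-\tau(H). \]
If $H_1$ and $H_2$ have a common vertex then
\begin{equation}
    \label{eq_modular}
    \beta(H_1\cup H_2)+\beta(H_1\cap H_2)=\beta(H_1)+\beta(H_2).
\end{equation}
We say that $K$ is \emph{admissible} if $\gamma(H)\ge2$ and $\beta(H)\ge1$ for
every subgraph $H$. A \emph{representation} of a tailed graph is a contact system
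in a disc that has this graph as its contact graph, each tail being an end of
the corresponding curve that reaches the boundary of the disc.

Suppose that $G$ is a connected $\Sigma$-graph and that $L\subset E(G)$ is such
that $G-L$ is connected. Suppose that $D\subset\Sigma$ is a closed disc that
contains $G-L$ in its interior and meets each edge of $L$ in its two end
segments. Suppose also that the edges of $L$ are directed, with distinct initial
vertices. We obtain a tailed graph $K$ in $D$ as follows. If $e\in L$ runs from
$u$ to $x$, then the segment of $e$ at $u$ becomes a tail. On the segment at $x$
we place a new vertex $u'$, which divides that segment into an edge $xu'$ and a
tail at $u'$. We recover $G$ by joining these two tails along $e$ and
contracting the resulting path from $u$ to $u'$.

\begin{lem}
    \label{lem_cut}
    Let $G$ be connected and satisfy the hypotheses of Theorem \ref{thm_main}.
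    Then $L$, its directions and $D$ can be chosen so that $K$ is admissible and
    the edges of $L$ become non contractible loops when $D$ is collapsed to a
    point.
\end{lem}

\begin{proof}
    The edges of a $(2,1)$-sparse graph can be partitioned into a forest and a
    graph with at most one cycle in each component \cite{Wh}. Since $G$ is
    connected, we can enlarge the forest to a spanning tree $T$. The remaining
    edges can then be directed so that they have distinct initial vertices. Let
    $L$ consist of those that become non contractible loops in $G/T$.

    If $\Sigma$ is a sphere then $L$ is empty and we take any disc containing
    $G$ in its interior. Otherwise each contractible loop of $G/T$ bounds a
    unique disc, which contains no edge of $L$, and any two of these discs are
    nested or have disjoint interiors. A regular neighbourhood of their union
    with the vertex of $G/T$ is a disc, and we let $D$ be its preimage.

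    Now $G-L$ is inessential, so it is $(2,2)$-sparse, and adding pendant
    vertices preserves this. The tree $T$ and the pendant edges form a spanning
    tree $T'$ of $K$. The tails and the edges outside $T'$ are assigned
    injectively to vertices incident with them. Hence every subgraph $H$
    satisfies $|E(H)|+\tau(H)\le(|V(H)|-1)+|V(H)|$, which says that
    $\beta(H)\ge1$.
\end{proof}

\section{Circular arcs in a Riemannian surface}
\label{sec_arcs}

\subsection{Taut arcs}

Let $\alpha:[0,\ell]\to\Sigma$ be a unit speed circular arc with geodesic
curvature $\kappa$. In Fermi coordinates along a slight extension of $\alpha$,
the nearby circular arcs are graphs of functions $y(s)$, with $y$ measured to
the left. They are determined by an initial value, an initial slope and a
curvature, so they form a smooth three parameter family. By the formula for the
variation of geodesic curvature, the tangent space to this family at $\alpha$
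consists of the solutions of
\begin{equation}
    \label{eq_jacobi}
    h''+Qh=c, \qquad c\in\mathbb R,
\end{equation}
where $Q(s)$ is $\kappa^2$ plus the Gaussian curvature at $\alpha(s)$. We say
that $\alpha$ is \emph{taut} if no nonzero solution has three zeros in
$[0,\ell]$, counted with multiplicity. This condition is open, since the
normalised solutions form a compact set and the property of having three zeros
passes to limits.

\begin{lem}
    \label{lem_taut}
    \begin{enumerate}[(a)]
        \item There is $\ell_0>0$ such that every circular arc with
            $|\kappa|\le1$ and length less than $\ell_0$ is taut.
        \item A geodesic segment that is shortest among nearby curves with the
            same endpoints is taut.
    \end{enumerate}
\end{lem}

\begin{proof}
    Let $h$ be a solution of (\ref{eq_jacobi}) with three zeros.

    (a) Each of $h,h',h''$ vanishes somewhere, and $h'''=-(Qh)'$. So
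    $\sup|h''|\le C\ell(\ell+\ell^2)\sup|h''|$, where $C$ depends only on the
    metric. For small $\ell$ this forces $h=0$.

    (b) The index form $\int (f'^2-Qf^2)$ is nonnegative on functions that
    vanish at both ends, and no proper subsegment has conjugate endpoints. If
    $c=0$ then $h$ is a Jacobi field, so $h=0$. Otherwise we may assume that
    $c>0$. Then $h''>0$ at every zero of $h$, so there is no triple zero, and
    $h$ is positive on a punctured neighbourhood of any double zero. If $h$ were
    positive between two consecutive zeros, then on that interval we would have
    $\int(h'^2-Qh^2)=-c\int h<0$. Thus $h\le0$ between its first and last zeros.
    A third zero, counted with multiplicity, would now give a double zero in
    this closed interval, which is impossible.
\end{proof}

If $\alpha$ is taut then evaluation at three distinct points is an isomorphism
from the solutions of (\ref{eq_jacobi}) to $\mathbb R^3$. The implicit function
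theorem therefore gives the following.

\begin{lem}
    \label{lem_bend}
    Let $\alpha$ be taut and let $0\le a<m<b\le\ell$.
    \begin{enumerate}[(a)]
        \item Any three points sufficiently close to
            $\alpha(a),\alpha(m),\alpha(b)$ lie on a circular arc that is close
            to $\alpha$ and depends smoothly on the points.
        \item In particular, for small $\eta$ there is a circular arc $y_\eta$
            with $y_\eta(a)=y_\eta(b)=0$ and $y_\eta(m)=\eta$. The function
            $h=\partial_\eta y_\eta|_{\eta=0}$ is positive on $(a,b)$, and
            $h'(a)>0>h'(b)$. So for small $\eta$ these arcs are nested and
            pairwise disjoint over $(a,b)$, and they cross transversally at $a$
            and $b$. \qed
    \end{enumerate}
\end{lem}

\subsection{Graphs with one vertex}

\begin{lem}
    \label{lem_loops}
    Let $\Lambda$ be a $\Sigma$-graph with one vertex and no contractible loop.
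    Then $\Lambda$ is isotopic to a graph whose edges are taut circular arcs
    with $|\kappa|<\eps$, such that no two ends of edges leave the vertex in
    equal or opposite directions.
\end{lem}

\begin{proof}
    We may assume that $\Lambda$ has an edge. Two loops that are homotopic
    relative to the vertex, up to reversal, bound a bigon. So the loops fall
    into bands of parallel loops. Choose one loop from each band. We first make
    the chosen loops geodesic, one at a time.

    On a closed orientable surface, a shortest closed curve in the free homotopy
    class of an essential simple curve is simple \cite{FHS}, and so is isotopic
    to that curve. Use this to make the first loop a closed geodesic, and let
    $P$ be the position of the vertex.

    Now cut $\Sigma$ along the loops that are already geodesic. The next loop is
    a simple arc between corners of one of the resulting pieces, say $Y$. The
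    boundary of $Y$ is piecewise geodesic with angles at most $\pi$. An angle
    equals $\pi$ only when it is a whole side of the first loop at $P$, and then
    its boundary component is a single copy of that loop. As $Y$ is locally
    convex, a shortest path $\sigma$ in $Y$ in the homotopy class of our arc is
    a geodesic of $\Sigma$. It is not constant since the loop is not
    contractible. If $\sigma$ is tangent to $\partial Y$, or meets it at an
    interior point of $\sigma$, then $\sigma$ runs along a single side of $Y$,
    possibly several times. Essential simple loops are primitive, so it does so
    once, and our loop is parallel to an earlier one. This was excluded.

    Distinct lifts of $\sigma$ to the universal cover of $Y$ are shortest paths.
    So if their interiors meet, then they have exactly one common point, at
    which they cross. Their endpoints are then linked. This is impossible, since
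    the same endpoints are joined by disjoint lifts of the given simple arc.
    Hence $\sigma$ is simple, and so it is isotopic in $Y$ to the given arc.

    Each chosen loop is now a geodesic, which is taut by Lemma \ref{lem_taut}.
    Draw every loop $e$ of its band as an arc $y_{\eta_e}$ from Lemma
    \ref{lem_bend}, with $a=0$ and $b=\ell$. If the $\eta_e$ are small and
    ordered as in the band, this gives an embedding isotopic to $\Lambda$ by
    taut arcs with $|\kappa|<\eps$. As $\eta_e$ increases, the two directions in
    which $e$ leaves $P$ rotate at nonzero rates. They rotate in opposite
    senses, because $h'(0)>0>h'(\ell)$ and $\Sigma$ is orientable. So for a
    generic choice of the $\eta_e$ no two directions are equal or opposite.
\end{proof}

\section{Inductive operations on tailed graphs}
\label{sec_inductive}

We use two moves from \cite[Section 4]{CKPS}, applied to faces that do not meet
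$\partial D$. A digon contraction shrinks a face of degree two to a vertex. A
triangle contraction contracts one edge of a face of degree three and merges the
other two edges. We say that a tailed graph $K$ \emph{reduces to} $K'$ if $K'$ is
obtained from $K$ by a sequence of operations of the following two kinds:
\begin{itemize}
    \item adding vertices and edges, where a new vertex may have a tail;
    \item a digon or triangle contraction that does not identify two vertices
        that both have tails.
\end{itemize}

\subsection{Vertex splitting}

Let $B\subset\Sigma$ be a closed disc. A representation in $B$ is \emph{small} if
its contacts are transversal and its curves are circular arcs with
$|\kappa|<\eps$ and length less than $\ell_0$. The next lemma adapts the
Euclidean constructions of Alam et al.\ \cite{Alam}. We need to check that they
work in any metric and need not move the tails.

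\begin{lem}
    \label{lem_split}
    Suppose that $K$ reduces to $K'$ and that $K'$ has a small representation in
    $B$. Then $K$ has a small representation in $B$ in which the arcs that carry
    its tails are unchanged near $\partial B$.
\end{lem}

\begin{proof}
    Additions are undone by deletion, so it suffices to undo one contraction.
    Let $z:[0,\ell]\to B$ be the arc of the vertex to be split. A digon split is
    specified by two corners at this vertex, possibly equal. A triangle split is
    specified by a corner and an edge $zw$. In both cases these data divide the
    remaining edges and any tail at $z$ into two cyclic intervals, one for each
    new vertex.

    Mark each corner by a point on the appropriate side of $z$, away from the
    ends and the contacts. Mark the edge $zw$ by its contact. Let $a$ be the
    parameter of a corner mark and $b$ that of the other mark. We may arrange
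    that $a<b$.

    We will use two nearby copies of $z$ that cross at $a$. For a digon split
    they cross again at $b$, and for a triangle split they cross again slightly
    beyond $b$. By Lemma \ref{lem_bend} we may prescribe which copy lies to the
    left over $(a,b)$, and we may take either copy to be $z$ itself. There are
    two cases.
    \begin{enumerate}
        \item The marks are on the same side of $z$, or the second mark is an
            end of $z$. Keep all of one copy, $u$. Let $v$ be the part of the
            other copy over $[a,b]$, placed on the side of the first mark. It
            starts on $u$ at $a$. In a digon split it ends on $u$ at $b$. In a
            triangle split it ends on $w$, and $u$ keeps its contact with $w$.
        \item The marks are on opposite sides, say with $a$ on the left. Let $u$
            be the part of one copy over $[0,b]$, and let $v$ be the part of the
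            other copy over $[a,\ell]$, placed to the left of $u$. Again $v$
            starts on $u$ at $a$. In a digon split $u$ ends on $v$ at $b$. In a
            triangle split $w$ arrives from the right. We let $w$ end on $v$ and
            let $u$ end on $w$.
    \end{enumerate}
    All the other contacts of $z$ persist by transversality, and they are
    divided between $u$ and $v$ as required. If $z$ has a tail, we take the copy
    that inherits it to be $z$ itself.
\end{proof}

\subsection{Collapsing tight subgraphs}

Let $K$ be a $(2,2)$-sparse tailed graph and let $H$ be a $(2,2)$-tight subgraph
with $\tau(H)\le1$. Let $\hat H$ be the union of $H$ with all vertices and edges
that $H$ separates from $\partial D$. None of the additional vertices has a
tail. Let $K^H$ be the tailed graph obtained by collapsing $\hat H$, together
with the faces that it encloses, to one vertex.

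\begin{lem}
    \label{lem_collapse}
    $K$ reduces to $K^H$ and $\beta(K^H)\le\beta(K)$. For each subgraph of $K^H$
    there is a subgraph of $K$ with the same tails and the same value of
    $\gamma$.
\end{lem}

\begin{proof}
    The graph $\hat H$ is connected. If it is not $(2,2)$-tight, take a maximal
    tight subgraph of $\hat H$ containing $H$, and double an edge of $\hat H$
    that has exactly one end in this subgraph. Tight subgraphs with a common
    vertex have a tight union, so the edge was in no tight subgraph and $\hat H$
    remains $(2,2)$-sparse. Repeat this until $\hat H$ is tight. A $(2,2)$-tight
    plane graph can be reduced to a single vertex by digon and triangle
    contractions of bounded faces \cite[Corollary 5.3]{CKPS}. This proves the
    first claim.

    Next, $\beta(K^H)=\beta(K)-\gamma(\hat H)+2\le\beta(K)$, where $\hat H$ is
    taken before the doubling. Finally, an edge outside $\hat H$ can meet
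    $\hat H$ only at a vertex of $H$. So in any subgraph of $K^H$ that contains
    the new vertex we can replace that vertex by $H$, and this changes neither
    the tails nor $\gamma$.
\end{proof}

\subsection{Balanced graphs}

Number the tails of $K$ as $1,\dots,t$ in the positive order around
$\partial D$. \emph{Directions} for $K$ are unit vectors
$d_1,\dots,d_t\in\mathbb R^2$ in anticlockwise order, no two of which are equal
or opposite. We say that $K$ is \emph{balanced} for these directions if
\begin{enumerate}[(B1)]
    \item $\gamma(H)\ge3$ for every subgraph $H$ with at least one edge;
    \item $\beta(H)\ge0$ for every subgraph $H$, and $\beta(K)=0$;
    \item there are three tails whose directions positively span $\mathbb R^2$
        and which belong to every subgraph $H$ with $\beta(H)=0$.
\end{enumerate}

\begin{thm}
    \label{thm_reduce}
    Every admissible tailed graph, with any directions, reduces to a tailed
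    graph that is balanced for some extension of these directions.
\end{thm}

\begin{proof}
    Adding a pendant vertex with a tail preserves admissibility. So we may
    assume that there are at least three tails and that the angle from each
    direction to the next is less than $\pi$.

    \emph{Step 1: removing slack.} If some $(2,2)$-tight subgraph $H$ has an
    edge, then $\tau(H)\le1$ and we pass to $K^H$. This is admissible by Lemma
    \ref{lem_collapse}. Suppose that there is no such $H$, but that some edge
    lies in no subgraph with $\beta=1$. Then doubling this edge preserves
    admissibility, and we collapse the resulting digon. Each of these operations
    decreases the number of vertices, so we reach an admissible graph, again
    called $K$, to which neither applies. It satisfies (B1).

    By (\ref{eq_modular}), if two subgraphs with $\beta=1$ meet, then their
    union and intersection have $\beta=1$. Each vertex $v$ lies on an edge and
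    so lies in such a subgraph. Hence there is a smallest subgraph $H_v$ that
    contains $v$ and has $\beta=1$. It has a tail, since $\gamma(H_v)\ge2$.
    Choose one, and let $c(v)$ be its direction. If $v$ carries tail $i$ then
    $H_v$ is the single vertex $v$, so $c(v)=d_i$.

    \emph{Step 2: finding a face.} For vertices $x,y$ let
    $\theta(x,y)\in(-\pi,\pi)$ be the signed angle from $c(x)$ to $c(y)$. This
    is well defined and antisymmetric because no two directions are opposite.
    The graph and its tails divide $D$ into open discs. For each of these faces,
    list the vertices of $K$ on its positive boundary walk as a cyclic sequence
    $x_1,\dots,x_k$, and form the sum of the $\theta(x_j,x_{j+1})$. When we add
    these sums over all the faces, the terms from the edges cancel. What remains
    is one term for each pair of consecutive tails, and these terms add up to
    $2\pi$. So some face has a nonzero sum.

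    That sum is the total of the corresponding sums for the triples
    $x_1,x_j,x_{j+1}$. Hence the face has vertices $x,y,z$ with
    \[ \theta(x,y)+\theta(y,z)+\theta(z,x)\ne0. \]
    The vectors $c(x),c(y),c(z)$ therefore lie in no open half plane. As no two
    are opposite, they positively span $\mathbb R^2$. In particular $x,y,z$ are
    distinct.

    \emph{Step 3: closing up.} Add a vertex $w$ in this face and join it to $x$,
    $y$ and $z$. A subgraph $X$ that does not contain all three new edges still
    has $\gamma(X)\ge2$ and $\beta(X)\ge1$. If $X$ contains all three, then
    \[ \gamma(X)=\gamma(X-w)-1\ge2,\qquad \beta(X)=\beta(X-w)-1\ge0. \]
    Moreover, if $\beta(X)=0$ then $X-w$ contains $H_x$, $H_y$ and $H_z$, and so
    it has the three tails with directions $c(x),c(y),c(z)$. Before the
    addition, $K$ was a connected union of subgraphs with $\beta=1$, so
    $\beta(K)$ was $1$. Thus the new graph is $(2,2)$-sparse and satisfies (B2)
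    and (B3).

    If (B1) now fails, then some $(2,2)$-tight subgraph $H$ has an edge. We have
    $\tau(H)\le2$ by (B2), and $\tau(H)\ne2$ by (B3). So we may pass to $K^H$,
    which is $(2,2)$-sparse and satisfies (B2) and (B3) by Lemma
    \ref{lem_collapse}. After finitely many such steps (B1) holds as well.
\end{proof}

\section{Segments with prescribed directions}
\label{sec_straight}

\begin{thm}
    \label{thm_straight}
    Let $K$ be balanced for the directions $d_1,\dots,d_t$. Then $K$ has a
    representation by line segments in a Euclidean disc, with transversal
    contacts, in which tail $i$ has direction $d_i$ for each $i$.
\end{thm}

We use Tutte's barycentric method \cite{Tu}, which was applied to contact
systems by de Fraysseix and Ossona de Mendez \cite{FO} and by Aerts and Felsner
\cite{AF}. The proofs of Lemmas \ref{lem_transversal} and \ref{lem_embedding}
follow arguments from that literature (see also \cite{Haas}), and the random
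walk below is a variant of the one used by Kenyon and Sheffield \cite{KS}. The
additional point is Lemma \ref{lem_solve}, where we prescribe directions rather
than boundary positions.

\subsection{A linear system}

Given nonnegative integers $f(v)$, a graph has an orientation with outdegrees at
most $f(v)$ if and only if every subgraph $H$ has at most
$\sum_{v\in V(H)}f(v)$ edges \cite{Hak}. So by (B2) we can orient $K$ so that
every vertex has outdegree exactly two, counting a tail as an outgoing edge. A
strong component with no edge leaving it has $\beta=0$. By (B3) there is only
one such component, say $S$, and the directions of its tails positively span
$\mathbb R^2$.

At each vertex, join the two outgoing edges into one curve and spread the ends
of the incoming edges along it. This gives a representation of $K$ by curves in
$D$, in which every end is a contact or lies on $\partial D$. Call the ends on
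$\partial D$ \emph{pins}. The contacts cut the curves into \emph{pieces}. Let
$\Gamma$ be the connected cubic plane graph whose vertices are the contacts and
the pins, and whose edges are the pieces and the arcs of $\partial D$ between
consecutive pins.

A contact $p$ is interior to exactly one curve. We call the two pieces of that
curve at $p$ its \emph{through pieces}, and we write $p^-$ and $p^+$ for their
other ends. The third piece at $p$ is its \emph{incoming piece}. At most one of
$p^-,p^+$ is a pin, and we choose the notation so that $p^-$ is not.

\begin{lem}
    \label{lem_solve}
    There is a map $X:V(\Gamma)\to\mathbb R^2$ such that
    \begin{enumerate}[(a)]
        \item the pins map to distinct points of a circle, in anticlockwise
            order;
        \item the piece that ends at pin $i$ maps to a segment with direction
            $d_i$;
        \item for each contact $p$, $X(p)$ is a convex combination of $X(p^-)$
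            and $X(p^+)$ with positive coefficients.
    \end{enumerate}
\end{lem}

\begin{proof}
    We first place the contacts. For positive numbers $s_1,\dots,s_t$ consider
    the equations
    \begin{equation}
        \label{eq_system}
        X(p)=\begin{cases}
            X(p^-)+s_id_i & \text{if $p^+$ is pin $i$,}\\
            \frac12\bigl(X(p^-)+X(p^+)\bigr) & \text{otherwise.}
        \end{cases}
    \end{equation}
    These have the form $(I-M)X=F$, where $M$ is the transition matrix of a
    random walk on the contacts. From a contact interior to a curve, the walk
    can reach every contact on that curve, including those at its ends, and it
    leaves the curve only through an end. So it has a unique recurrent class,
    consisting of the contacts interior to the curves of $S$. Every curve of $S$
    has such a contact, since $S$ is strongly connected and has at least three
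    vertices.

    The left kernel of $I-M$ is therefore spanned by a vector $\mu$ that is
    positive on this class and zero elsewhere. So (\ref{eq_system}) is solvable
    if and only if
    \[ \sum_i \mu(p_i)\,s_i\,d_i=0, \]
    where the sum is over the tails of $S$ and $p_i$ is the contact adjacent to
    pin $i$. The directions in this sum positively span $\mathbb R^2$, so we can
    choose positive $s_i$ for which the equation holds.

    Fix a solution. For every $i$, place pin $i$ where the ray from $X(p_i)$ in
    direction $d_i$ meets a large circle about the origin. Then (a), (b) and (c)
    hold.
\end{proof}

\subsection{The solution is an embedding}

Extend $X$ linearly over the edges of $\Gamma$. Let $A$ be a subgraph of
$\Gamma$ that is a union of pieces. A vertex of $A$ is \emph{loose} if it is a
pin, or if it is a contact and one of its through pieces is not in $A$.

\begin{lem}
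    \label{lem_loose}
    $A$ has at least two loose vertices. If $A$ contains the incoming piece and
    a through piece of some contact, then it has at least three.
\end{lem}

\begin{proof}
    Define a graph $H$ whose vertices are the maximal paths of $A$ that lie in a
    single curve, with an edge for each contact at which two of these paths
    meet. The paths have $2|V(H)|$ ends in total. At any vertex of $A$, the
    number of these ends minus the number of edges of $H$ is $1$ if the vertex
    is loose and $0$ otherwise. So there are $\gamma(H)$ loose vertices. If $H$
    has no edge then $\gamma(H)\geq2$. Otherwise $\gamma(H)\ge3$ by (B1), since
    the natural map from $H$ to $K$ is injective on edges.
\end{proof}

\begin{lem}
    \label{lem_max}
    Let $\phi$ be an affine function on $\mathbb R^2$. From every vertex of
    $\Gamma$ there is a path to a pin along which $\phi\circ X$ does not
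    decrease.
\end{lem}

\begin{proof}
    Suppose not. Among the vertices that can be reached from the given one by
    such paths, let $U$ be the set where $\phi\circ X$ is greatest. By Lemma
    \ref{lem_solve}(c), if $p\in U$ then $p^-,p^+\in U$. So the through pieces
    of the vertices in $U$ form a subgraph with no loose vertex, contradicting
    Lemma \ref{lem_loose}.
\end{proof}

\begin{lem}
    \label{lem_transversal}
    The incoming piece and a through piece of a contact never map into a common
    line. In particular no piece maps to a point.
\end{lem}

\begin{proof}
    Suppose that they map into the line $\phi=0$. Let $A$ be the component
    containing them in the union of all pieces that map into this line. It has
    at least three loose vertices. If $p$ is a loose contact, then one of
    $X(p^-),X(p^+)$ is off the line, so these two points lie strictly on
    opposite sides of it. It follows that every loose vertex has degree one in
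    $A$.

    At most two pins map to the line, so there is a loose contact. Hence the
    sets $U^+$ and $U^-$ of vertices where $\phi\circ X$ is positive and
    negative are both nonempty. The pins in each set are consecutive on
    $\partial D$. So by Lemma \ref{lem_max} each set contains a pin and induces
    a connected subgraph of $\Gamma$. Every loose contact has a neighbour in
    each set, and so does every pin that maps to the line.

    Delete three loose vertices from $A$. What remains is nonempty, connected
    and adjacent to all three. Together with $U^+$ and $U^-$ this gives a
    $K_{3,3}$ minor in the plane graph $\Gamma$, which is a contradiction.
\end{proof}

\begin{lem}
    \label{lem_embedding}
    $X$ extends to an orientation preserving homeomorphism from $D$ to the
    convex polygon $\Pi$ spanned by the pins.
\end{lem}

\begin{proof}
    Every contact maps into $\Pi$ by Lemma \ref{lem_max}. If one mapped to a
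    side of $\Pi$, then so would the curve through it, and so would the through
    pieces of a contact at an end of that curve. This contradicts Lemma
    \ref{lem_transversal}. So the contacts map to the interior of $\Pi$.

    Let $n$ be the number of contacts. By Euler's formula $\Gamma$ has
    $(n+t+2)/2$ faces in $D$. The boundary of each maps to a closed polygon. We
    add up the unsigned exterior angles of all these polygons. At a contact the
    three unsigned angles between pieces are $\pi$, $\psi$ and $\pi-\psi$ for
    some $\psi\in(0,\pi)$, so the contribution is $\pi$. At a pin the
    contribution is $2\pi$ minus the angle of $\Pi$. The total is
    \[ \pi n+2\pi t-(t-2)\pi=2\pi\cdot\frac{n+t+2}{2}. \]
    Now the unsigned exterior angles of a closed polygon add up to at least
    $2\pi$. When each is less than $\pi$, as here, equality holds only for a
    convex polygon traversed once. So the boundary of each face maps
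    homeomorphically to that of a convex polygon, and we extend $X$ over each
    face by a homeomorphism.

    The two faces next to the incoming piece of a contact map to opposite sides
    of that piece, so $X$ has the same orientation on both. It therefore has the
    same orientation on all faces along one side of a curve. The two sides of a
    curve also agree, since at least one of its ends is a contact. Thus $X$ has
    the same orientation on every face, and the angles computed above show that
    it is a local homeomorphism from $D$ to $\Pi$. It restricts to an
    orientation preserving homeomorphism of the boundaries, and the lemma
    follows.
\end{proof}

By Lemma \ref{lem_solve}(c) every curve maps to a line segment, so Theorem
\ref{thm_straight} is proved.

\section{Representations of sparse surface graphs}
\label{sec_main}

\begin{proof}[Proof of Theorem \ref{thm_main}]
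    Adding an edge between two components of $G$ preserves both hypotheses, so
    we may assume that $G$ is connected. Take $L$, $D$ and the admissible tailed
    graph $K$ from Lemma \ref{lem_cut}. Collapse $D$ and apply Lemma
    \ref{lem_loops}. This gives a point $P$ and, for each $e\in L$, a taut
    circular arc $\alpha_e$ from $P$ to $P$. Identify $T_P\Sigma$ with
    $\mathbb R^2$. The unit vectors along which these arcs leave $P$ are
    directions for $K$.

    By Theorem \ref{thm_reduce}, $K$ reduces to a graph $K'$ that is balanced
    for an extension $d_1,\dots,d_t$ of these directions. By Theorem
    \ref{thm_straight}, $K'$ is represented by segments in a disc about the
    origin. Tail $i$ lies on a ray with direction $d_i$ that starts at some
    point $q_i$. Choose pairwise disjoint open convex sectors $C_i$ with apex at
    the origin and $d_i\in C_i$. By extending the tails we may take the radius
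    $R$ of the disc so large that ray $i$ is in $C_i$ from radius $R/2$ onwards.

    For small $\lambda>0$, use the coordinates $x\mapsto\exp_P(\lambda x)$ near
    $P$, and let $B$ be the disc $|x|\le R$. In these coordinates the metric,
    divided by $\lambda^2$, converges smoothly on compact sets to the Euclidean
    metric as $\lambda\to0$. Suppose that $e\in L$ corresponds to tails $i$ and
    $j$. By Lemma \ref{lem_bend}(a) there is a circular arc $\alpha_e^\lambda$
    from $\exp_P(\lambda q_i)$ to $\exp_P(\lambda q_j)$ that converges smoothly
    to $\alpha_e$. In our coordinates its two ends converge, in $C^1$ on compact
    sets, to rays $i$ and $j$.

    Replace the segments that carry tails $i$ and $j$ by these two ends,
    extended backwards as necessary. No segment is replaced twice, because a
    vertex has at most one tail. Replace every other segment by the geodesic
    with the same initial point and direction. The contacts are transversal, so
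    for small $\lambda$ we can adjust the ends to obtain a small representation
    of $K'$ in $B$.

    We claim that, for small $\lambda$, the parts of the arcs
    $\alpha_e^\lambda$ between their two ends in $B$ are simple, pairwise
    disjoint and outside $B$. Choose a small $r>0$, independent of $\lambda$,
    such that the ball of radius $2r$ about $P$ meets each $\alpha_e$ only in
    its two ends, and such that in normal coordinates the tangent vectors to end
    $i$ in this ball lie in $C_i$. For small $\lambda$ the same holds for the
    $\alpha_e^\lambda$ in the ball of radius $r$. End $i$ leaves $B$ at a point
    of $C_i$ and so, by convexity, it stays in $C_i$ while it crosses this ball.
    Outside the ball of radius $r/2$ the arcs are $C^1$ close to disjoint
    compact simple subarcs of the $\alpha_e$. This proves the claim.

    Fix such a $\lambda$. Lemma \ref{lem_split} gives a small representation of
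    $K$ in $B$ whose tails are unchanged near $\partial B$. So for each $e\in L$
    the arcs of the vertices $u$ and $u'$ associated with $e$, together with the
    part of $\alpha_e^\lambda$ outside $B$, form a single circular arc. The
    effect on the contact graph is to contract the path from $u$ to $u'$ along
    $e$. As observed in Section \ref{sec_sparsity} this recovers $G$, up to
    isotopy. All of the arcs have $|\kappa|<\eps$.
\end{proof}

\section{Sharpness}
\label{sec_sharp}

On a hyperbolic surface the condition on inessential subgraphs is necessary.

\begin{thm}
    Let $\Sigma$ be a closed orientable surface of constant curvature $-1$ and
    let $G$ be a $(2,1)$-sparse $\Sigma$-graph. Then $G$ is the contact graph of
    a collection of circular arcs with $|\kappa|\le1$ if and only if every
    inessential subgraph of $G$ is $(2,2)$-sparse.
\end{thm}

\begin{proof}
    Sufficiency follows from Theorem \ref{thm_main}. For necessity, let $H$ be a
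    connected inessential subgraph. By removing and shortening arcs we obtain a
    representation of $H$. This lifts to a finite contact system in the
    hyperbolic plane with exactly $\gamma(H)$ free ends. Choose any point $o$
    and consider a point of the system that is farthest from $o$. It is not
    interior to an arc, since hyperbolic circles have geodesic curvature greater
    than $1$. So it is a free end. Taking this free end as $o$ produces a second
    one. Hence $\gamma(H)\ge2$.
\end{proof}

Next we show that $(2,1)$ cannot be replaced by $(2,0)$ in Theorem
\ref{thm_main}. Let $G$ consist of one vertex and two parallel essential loops in
a flat torus. A representation lifts to a Euclidean arc $\alpha$ that meets some
lattice translate $\alpha+v$ in two points $p$ and $q$. Then $\alpha$ contains
the four vertices $p,q,p-v,q-v$ of a rectangle, so it contains a semicircle. Fix
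a basis of the lattice. If the radius is large enough then a semicircle crosses
its translate by one of the two basis vectors. So the curvature of $\alpha$
cannot be arbitrarily small.

Finally, orientability cannot be dropped. Let $G$ consist of one vertex and one
essential loop in the round projective plane. A representation would lift to a
circular arc in the sphere that ends on the interior of its antipodal image.
However, a small circle is disjoint from its antipodal image, and an arc of a
great circle that ends on the interior of its antipodal image overlaps it.

\end{document}
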